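\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definitionx}{Definition}[section]
\newtheorem{examplex}{Example}[section]
\newenvironment{definition}{\begin{definitionx}\upshape}{\end{definitionx}}
\newenvironment{example}{\begin{examplex}\upshape}{\end{examplex}}
\numberwithin{equation}{section}

\newcommand{\Proof}{\noindent{\scshape Proof. }}
\newcommand{\qed}{$\quad\Box$\par\medskip}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\HH}{\mathbf H}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
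\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\der}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\secder}[3]{\frac{\partial^2 #1}{\partial #2\,\partial #3}}
\newcommand{\xd}{\dot x}
\newcommand{\xo}{\dot x^{\circ}}
\newcommand{\at}{{\tilde A}}
\newcommand{\bt}{{\tilde B}}
\newcommand{\ft}{{\tilde F}}
\newcommand{\gt}{{\tilde G}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The de Rham Theorem for Supermanifolds.\\ A Sheaf Theory of $r|s$-Forms.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Voronov--Zorich $r|s$-forms on a smooth or complex
supermanifold $M^{n|m}$, together with Voronov's forms of negative degree,
make a complex of sheaves on the Grassmann bundle of odd tangent $s$-planes,
and that this complex satisfies the Poincar\'e lemma. This gives a de Rham
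theorem in every odd degree $s$. In the smooth case the resulting cohomology
is dual to $r|s$-dimensional cycles and recovers the real Pontryagin classes
of the odd tangent bundle. In the holomorphic case we determine the sheaves
completely. Their germs are exactly the convergent series in delta-functions
of odd differentials, so the ``pseudoforms'' of string theory acquire an
invariant meaning in all pictures. Their derived direct images on $M$ split
into shifted sheaves of differential and integral forms. This computes their
cohomology and gives a Serre duality between the odd degrees $s$ and $m-s$.
\end{abstract}

\section*{Introduction}

On an ordinary manifold differential forms do three things at once. They are
integrated over chains, they resolve the constant sheaf, and their periods
exhaust the real cohomology. On a supermanifold $M^{n|m}$ a chain has a
dimension $r|s$, and so far the three properties have been obtained together
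only for $s=0$ (differential forms) and $s=m$ (the integral forms of
Bernstein and Leites~\cite{BL}); see~\cite{Noja}. In both cases one sees
only the underlying manifold. Forms of arbitrary degree $r|s$ were
constructed by Voronov and Zorich~\cite{VZ1,VZ3,git}, after Baranov and
Schwarz~\cite{BS}. Voronov~\cite{dual,cartan} extended them to $r<0$. One
aim of this work, stated in~\cite[\S1]{dual}, was a cohomology theory
sensitive to the odd directions. For $0<s<m$, however, these forms came with
no de Rham theorem. Meanwhile string theorists have been using expressions
with $s$ factors $\delta(d\theta)$, the pseudoforms of ``picture
number''~$s$; see Belopolsky~\cite{Bel}, Witten~\cite{Wit}, and
\cite{CDGM,CGN}. For $0<s<m$ these depend on coordinates. Their global
meaning and their exact relation to $r|s$-forms are discussed as open
problems by Cremonini~\cite{Cre} and by Ekanayaka and Shemyakova~\cite{ES}.

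In this paper we trace both difficulties to one source. Forms of odd degree
$s$ should be localized on the bundle $\pi:\Gr_sM\to M_0$ of odd tangent
$s$-planes, where $M_0$ is the underlying manifold. There they make a complex
of sheaves $\Omega^{\cdot|s}$, and we prove that
\[
   \mathbb H^r(\Gr_sM,\Omega^{\cdot|s})\cong H^r(\Gr_sM)
\]
for every smooth or complex $M$ (Theorem~\ref{poincare}). In the smooth case
Berezin integration makes this space dual to $r|s$-dimensional cycles
(Theorem~\ref{derham}). Global forms alone cannot do this
(Example~\ref{global}). In the holomorphic case we identify $\Omega^{r|s}$
with a sheaf of pseudoforms (Theorem~\ref{local}) and prove, for $0<s<m$,
the decomposition
\[
 R\pi_*\Omega^{r|s}\cong
 \bigoplus_{\lambda}\Omega^{r+m-s|m}[\,s-m-2|\lambda|\,]\ \oplus\
 \bigoplus_{\lambda}\Omega^{r-s|0}[-s-2|\lambda|\,],
\]
where $\lambda$ runs over the partitions in two rectangles
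(Theorem~\ref{decomp}). It holds whether or not $M$ is split or projected.
For compact $M$ it implies finiteness and Serre duality in all pictures
(Theorem~\ref{serre}). Forms of negative degree turn out to be indispensable
(Example~\ref{point}). As far as I know, these theorems are new for $0<s<m$.

(Several ingredients are borrowed. Stabilization by extra even variables is
the idea of~\cite{dual}. The Cartan calculus is due to
Voronov~\cite{git,cartan}, and the bordism theory to Voronov and
Zorich~\cite{VZ2}. The closest earlier result is that of~\cite{ES}, where a
formal Baranov--Schwarz transform is introduced, is shown to be injective,
and its image is proposed as a model for $r|s$-forms. Theorem~\ref{local} is
a super version of the local Penrose transform~\cite{EPW}. The method of
reducing such a transform to the topology of its kernel comes from D'Agnolo
and Schapira~\cite{DS}.)

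The plan is as follows. In \S1 we recall the definition of forms, localize
it, and solve the defining equations in formal series. In \S2 we prove the
Poincar\'e lemma and study periods. Holomorphic forms are the subject of \S3.

Our notation is that of~\cite{dual}. Derivatives are left derivatives, and a
tilde denotes parity. We disregard overall parity shifts of spaces and
sheaves. For operations on sheaves we refer to~\cite{KS}.

\section{Forms as sheaves on the Grassmann bundle.}

Let $M=M^{n|m}$ be a smooth ($\K=\R$) or complex ($\K=\C$) supermanifold.
Functions and maps are smooth or holomorphic accordingly. The odd subspaces
of the tangent spaces make an ordinary vector bundle $E$ of rank $m$ over
$M_0$. For $0\le s\le m$ let $\pi:\Gr_sM\to M_0$ be the bundle of $s$-planes
in $E$, and let $S$ be the tautological vector bundle over it.

For $r\ge0$ let $T^{r|s}M$ be the supermanifold whose points consist of a
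point $x$ of $M$ and of $r$ even and $s$ odd tangent vectors at $x$. The
vectors are the rows of a matrix $\xd=(\xd_F{}^A)$, whose odd-odd block is
required to have rank~$s$. Taking the span of the odd rows defines a map
$\rho$ from the underlying manifold of $T^{r|s}M$ to $\Gr_sM$. It is a bundle
with fibre $\K^{rn}\times\GL(s,\K)$.

\begin{definition}\label{form}
An {\it $r|s$-form} on an open set $U\subset\Gr_sM$ is a function $L(x,\xd)$
on the part of $T^{r|s}M$ lying over $U$ such that
\begin{gather}
   L(x,h\xd)=\Ber h\cdot L(x,\xd),\qquad h\in\GL(r|s),\label{cov}\\
   \secder{L}{\xd_F{}^A}{\xd_G{}^B}+(-1)^{\ft\gt+\bt(\ft+\gt)}
   \secder{L}{\xd_G{}^A}{\xd_F{}^B}=0.\label{fund}
\end{gather}
These functions make a sheaf $\Omega^{r|s}$ on $\Gr_sM$.
\end{definition}

The global sections are the forms ``of the first kind'' of Voronov and
Zorich. By (\ref{fund}) a form is affine in each even row, so by (\ref{cov})
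it is linear in it. The infinitesimal version of (\ref{cov}) is
\begin{equation}\label{inf}
   \xd_F{}^A\der{L}{\xd_G{}^A}=(-1)^{\ft}\delta_F^G\,L.
\end{equation}
Writing the new even vector $v$ in the first place, one defines
\begin{equation}\label{d}
   dL(x;v,\xd)=v^A\left(\der{L}{x^A}
        -(-1)^{\at\ft}\xd_F{}^B\secder{L}{x^B}{\xd_F{}^A}\right).
\end{equation}
We use the following facts from~\cite{git}, surveyed in~\cite[\S1]{dual}:
the pull-back of a form is a form, $dL$ is a form, $d^2=0$, and $d$ commutes
with pull-backs. These are local identities, valid on any $U$ and in both
categories. Here a map $f:M\to M'$ induces a map $\Gr_sf$ on the open set of
those planes on which its differential is injective, and forms are pulled
back along $\Gr_sf$. One calls $f$ {\it proper} if its differential is
injective on all odd tangent spaces. Then $\Gr_sf$ is defined everywhere.

We now solve (\ref{fund}) and (\ref{inf}) in formal series. Fix a point
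$g=(x_0,W)$ of $\Gr_sM$. Coordinates $x^A=(x^i\,|\,\theta^\alpha,\vartheta^j)$,
where $\alpha\le s$ and $j\le m-s$, are called {\it adapted} if $W$ is spanned
by the $\partial/\partial\theta^\alpha$. Let $\xo$ be the matrix whose even
rows are zero and whose odd rows are the $\partial/\partial\theta^\alpha$.
Put $X=\xd-\xo$. A {\it formal $r|s$-form} is a power series in $X$, with
coefficients in the ring of germs $\cO_{M,x_0}$, that satisfies (\ref{fund})
and (\ref{inf}). The Taylor series of a form is a formal form.

Let $y^A=dx^A$ have parity $\at+1$. Write $\eta^i=dx^i$,
$w^\alpha=d\theta^\alpha$, $z^j=d\vartheta^j$. A {\it formal pseudoform} of
degree $r\in\Z$ is a possibly infinite sum
\begin{equation}\label{series}
   \omega=\sum_{|I|+|b|-|a|=r}c_{I,a,b}(x)\,\eta^I z^b\,w^{-a-1},
   \qquad c_{I,a,b}\in\cO_{M,x_0}.
\end{equation}
Here $I\subset\{1,\dots,n\}$, the multi-indices $a,b$ are non-negative, and
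$w^{-a-1}=\prod(w^\alpha)^{-a_\alpha-1}$. Differential operators polynomial
in $y$ act on such sums, by the rule that a monomial is zero if some
$w^\alpha$ has a non-negative exponent in it. Thus $(-1)^{|a|}a!\,w^{-a-1}$
is another notation for $\delta^{(a)}(w)$. In particular we have the
differential $Q=y^A\partial/\partial x^A$.

For $r\ge0$ introduce variables $\tau^F$ of parity $\ft+1$. We denote the odd
ones by $\sigma^1,\dots,\sigma^r$ and the even ones by $t^1,\dots,t^s$. Let
$\int f\,D\tau$ be the coefficient of $(t^1\cdots t^s)^{-1}$ in
$\partial_{\sigma^r}\cdots\partial_{\sigma^1}f$. The formal Baranov--Schwarz
transform is
\begin{equation}\label{BS}
   \cR\omega=\int\omega(x,\tau\xd)\,D\tau .
\end{equation}
The integrand is understood as a series in $X$: one applies
$\exp(\tau^FX_F{}^A\partial/\partial y^A)$ to $\omega$ and then puts
$y=\tau\xo$, that is, $\eta=z=0$, $w=t$.

\begin{theorem}\label{formal}
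For $r\ge0$ the transform $\cR$ is a bijection from formal pseudoforms of
degree $r$ to formal $r|s$-forms. Up to sign, $b!\,c_{I,a,b}$ is a partial
derivative of order $|I|+|b|$ of $\cR\omega$ at $X=0$.
\end{theorem}

\Proof Let $\xi_A$ be variables of parity $\at+1$. Let
$\cS\subset\K[\tau,\xi]$ be the span of the monomials having equal degrees in
$\tau$ and in $\xi$. Put
\[
   \Phi=\exp(\tau^FX_F{}^A\xi_A),\qquad
   D_F=\der{}{\tau^F}+(\xo)_F{}^A\xi_A .
\]
Then $D_F\Phi=\xd_F{}^A\xi_A\Phi$, and therefore
\begin{gather}
   \der{\Phi}{\xd_F{}^A}=(-1)^{(\ft+1)\at}\,\tau^F\xi_A\,\Phi,\label{sym}\\
   \xd_F{}^A\der{\Phi}{\xd_G{}^A}-(-1)^{\ft}\delta_F^G\,\Phi
        =(-1)^{\gt+1}D_F(\tau^G\Phi).\label{div}
\end{gather}
Formula (\ref{sym}) defines a homomorphism from the algebra of constant
coefficient operators in $\xd$ onto $\cS$. The operators (\ref{fund}) lie in
its kernel, and they generate it. Indeed, modulo these operators the indices
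$F$ and the indices $A$ of a monomial can be permuted independently, up to
sign. A monomial with a repeated even $F$ or a repeated even $A$ becomes
zero. The remaining ordered monomials have linearly independent images.

It follows that each formal solution of (\ref{fund}) is $\ell(\Phi)$ for a
unique linear map $\ell:\cS\to\cO_{M,x_0}$, and that every $\ell$ gives a
solution. Here we extend $\ell$ by
$\ell(c(X)h)=(-1)^{r\tilde c}c(X)\ell(h)$. The coefficients of $\Phi$ span
$\cS$. So by (\ref{div}) the equations (\ref{inf}) mean that
\begin{equation}\label{rel}
   \ell(D_Fh)=0\quad\text{whenever}\quad\deg_\tau h=\deg_\xi h+1 .
\end{equation}
Divide the $\xi_A$ into groups $\xi_\eta,\xi_w,\xi_z$ in the same way as the
$y^A$. For an odd row $D_F=\partial/\partial t^\alpha+\xi_{w^\alpha}$, so
(\ref{rel}) allows us to eliminate all the $\xi_w$. For an even row
$D_F=\partial/\partial\sigma^k$, so $\ell$ vanishes on the monomials that do
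not contain $\sigma^k$. Thus $\ell$ is determined by its values on
\begin{equation}\label{mon}
   \sigma^1\cdots\sigma^r\,t^a\,\xi_\eta^I\,\xi_z^b,\qquad r+|a|=|I|+|b|.
\end{equation}

On the other hand, $\cR\omega=\ell_\omega(\Phi)$, where
\[
   \ell_\omega\bigl(f(\tau)\,k(\xi)\bigr)
     =\int f(\tau)\,\bigl(k(\partial/\partial y)\,\omega\bigr)(x,\tau\xo)\,D\tau .
\]
This map satisfies (\ref{rel}), because the integral of a derivative is zero.
Its value on (\ref{mon}) is $\pm b!\,c_{I,a,b}$. These values can be
prescribed arbitrarily and they determine $\omega$.\qed

Let $u$ be one of the even coordinates. Recall from~\cite{git} the operators
of contraction and of exterior multiplication:
\[
   \iota_uL(\xd)=L(\partial/\partial u,\xd),\qquad
   e_uL(v,\xd)=v^uL-\dot u_F\,v^A\der{L}{\xd_F{}^A}.
\]
The first is defined for $r\ge1$. Their known properties follow easily from
Theorem~\ref{formal}, in the local form that we need.

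\begin{proposition}\label{calc}
We have
\begin{equation}\label{inter}
   \cR(Q\omega)=d\cR\omega,\qquad
   \cR\left(\der{\omega}{(du)}\right)=\iota_u\cR\omega,\qquad
   \cR(du\cdot\omega)=e_u\cR\omega .
\end{equation}
The operators $\iota_u$ and $e_u$ take forms to forms, and $de_u+e_ud=0$.
For $r\ge1$ we have $d\iota_u+\iota_ud=\partial/\partial u$.
\end{proposition}

\Proof Integration over the first odd variable gives
$\cR\omega'(v,\xd)=\int(i_v\omega')(x,\tau\xd)\,D\tau$, where
$i_v=v^A\partial/\partial y^A$. This proves the second formula. Next,
\[
   i_vQ\omega=v^A\left(\der{\omega}{x^A}-(-1)^{\at}Q\der{\omega}{y^A}\right),
   \qquad i_v(du\cdot\omega)=v^u\omega-du\cdot i_v\omega .
\]
Put $y=\tau\xd$ and use the chain rule, whose sign is that of (\ref{sym}).
The right-hand sides become the even operators $d$ and $e_u$ applied to
$\omega(x,\tau\xd)$. This proves (\ref{inter}).

A function polynomial in the even rows is zero if its Taylor series vanishes
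at all points where the even rows are zero. Each such point becomes $\xo$
after a linear change of the odd coordinates. Hence, by Theorem~\ref{formal},
the two commutation relations follow from the same relations for $Q$, $du$
and $\partial/\partial(du)$. For the same reason $e_uL$ satisfies
(\ref{fund}) and (\ref{inf}). It is clearly covariant under numerical
diagonal matrices, and these meet all components of the group. So $e_uL$ is a
form. For $\iota_uL$ this is immediate from Definition~\ref{form}.\qed

We introduce negative degrees in a way that makes pull-backs evident. We have
$\Gr_s(M\times\K^N)=\Gr_sM\times\K^N$. Let $u^1,\dots,u^N$ be the coordinates
on $\K^N$. For $k\ge0$ denote by $\Omega_N^{k|s}(U)$ the space of $k|s$-forms
on $U\times\K^N$ which do not depend on $u$ and are linear in each of the $N$
columns $\dot u^i$ of the matrix of velocities. These conditions describe the
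behaviour under translations and dilations of the $u^i$, so $d$ preserves
them.

\begin{proposition}\label{stab}
The operator $e_u$, $u=u^{N+1}$, is an isomorphism
$\Omega_N^{k|s}\to\Omega_{N+1}^{k+1|s}$.
\end{proposition}

\Proof Let $\iota$ be $\iota_u$ followed by restriction to $\dot u=0$. Then
$\iota e_u=1$, so it suffices to show that $\iota$ is injective. Where the
first entry of the column $\dot u$ is invertible, row operations bring this
column to $(1,0,\dots,0)$. The first row is then $v+\partial/\partial u$ with
$v^u=0$, and the value of $L$ is $L(v,\xd)+\iota L(\xd)$. The first term is
zero, since its column $\dot u$ is zero. So if $\iota L=0$, then $L$ vanishes
on a dense open set.\qed

\begin{definition}
For any $r\in\Z$ put $\Omega^{r|s}=\Omega_N^{r+N|s}$, where
$N\ge\max(0,-r)$, with the differential $(-1)^Nd$. Different $N$ are
identified by Proposition~\ref{stab}. The pull-back along $f$ is the
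pull-back along $f\times\mathrm{id}$.
\end{definition}

\noindent{\scshape Remarks.} 1. The global sections are Voronov's stable
forms. Indeed, let $r\le n$. By~\cite[Theorems~3.1 and~3.2]{dual}, the
$(r+N|s)$-forms on $M\times\R^N$ are the twisted dual forms of codegree
$n-r\,|\,m-s$, compatibly with the differentials. A dual form is a density.
So our conditions say that it does not depend on $u$ and is homogeneous of
degree zero in the $u$-components of its arguments. Then it does not depend
on these components, and is a dual form on $M$.

2. For $\K=\R$ there are also forms ``of the second kind'', for which
$\Ber h$ in (\ref{cov}) is multiplied by the sign of the determinant of the
odd-odd block of $h$. Their complex is $\Omega^{\cdot|s}$ tensored with the
orientation sheaf of $S$. Theorem~\ref{poincare} below therefore applies to
them, with these local coefficients.

\section{The Poincar\'e lemma and periods.}

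For $0<s<m$ the equations (\ref{fund}) do not allow us to multiply forms by
functions on $\Gr_sM$. So even in the smooth case we have to proceed as one
does with holomorphic forms on a complex manifold.

\begin{definition}
The {\it de Rham cohomology} of $M$ in degree $r|s$ is the hypercohomology
$\HH^{r|s}(M)=\mathbb H^r(\Gr_sM,\Omega^{\cdot|s})$.
\end{definition}

The complex is unbounded, but this is harmless, since $\Gr_sM$ has finite
dimension. A class is represented by a \v Cech cocycle $(L_0,L_1,\dots)$, in
which $L_q$ is a $q$-cochain with values in $\Omega^{r-q|s}$. Note that forms
of negative degree enter even when $r\ge0$. The spaces $\HH^{r|s}$ are
contravariant for proper maps.

\begin{theorem}\label{poincare}
Let $M$ be smooth or complex and let $0\le s\le m$. The complex of sheaves
$\Omega^{\cdot|s}$ is exact in all degrees $r\ne0$, and its cohomology sheaf
in degree zero is the constant sheaf $\K$. Hence there is an isomorphism
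\begin{equation}\label{iso}
    \HH^{r|s}(M)\cong H^r(\Gr_sM;\K),
\end{equation}
natural with respect to proper maps.
\end{theorem}

\noindent{\scshape Proof of Theorem~\ref{poincare}.} We begin with two
lemmas.

\begin{lemma}\label{homot}
Let $U\subset\Gr_sM$ and $U'\subset\Gr_sM'$ be open. Let $H=(H_\lambda)$ be a
map to $M'$ from a neighbourhood of $\pi(U)\times[0,1]$ in $M\times\K$.
Suppose that for $0\le\lambda\le1$ the map $\Gr_sH_\lambda$ is defined on $U$
and takes it into $U'$. Then $H_1^*L-H_0^*L$ is exact on $U$ for every closed
$L\in\Omega^{r|s}(U')$.
\end{lemma}

\Proof Represent $L$ with $N$ so large that $r+N\ge1$. Let $j_\lambda$ be the
inclusion of the slice with coordinate $\lambda$. By Proposition~\ref{calc},
\[
   H_1^*L-H_0^*L=d\int_0^1j_\lambda^*\,\iota_\lambda H^*L\;d\lambda .
\]
The integral lies in $\Omega_N^{r+N-1|s}(U)$.\qed

\begin{lemma}\label{weight}
{\upshape(a)} On $\K^{0|m}$ every global closed $r|s$-form with $r>s$ is the
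differential of a global form.

{\upshape(b)} The cohomology of $\Omega^{\cdot|s}$ on $\K^{0|s}$ is
one-dimensional. It is spanned by the $0|s$-form
$Y=\theta^1\cdots\theta^s/\det\dot\theta$.
\end{lemma}

\Proof Expand a global $r|s$-form in the odd coordinates. By (\ref{cov}) for
scalar matrices, and by linearity in the columns $\dot u^i$, the dilation
$\theta\mapsto2\theta$ multiplies the terms of degree $j$ by $2^{j+r-s}$. So
the complex of global forms is a direct sum of subcomplexes, according to the
value of $j+r-s$. By Lemma~\ref{homot} the dilation acts trivially on
cohomology. Hence only the subcomplex with $j+r=s$ can have cohomology. This
proves~(a).

Let $m=s$. Then there are no pseudoforms (\ref{series}) of positive degree,
and hence no forms of positive degree. Since $j\le s$, the equality $j+r=s$
forces $r=0$ and $j=s$. By (\ref{cov}) such a form is a multiple of $Y$.
Finally, $Y$ does satisfy (\ref{fund}). Indeed, if $b$ is the inverse of the
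matrix $\dot\theta$, the second derivatives of $\det b$ with respect to
$\dot\theta$ are $(b_A^Fb_B^G+b_A^Gb_B^F)\det b$, which is symmetric in $F$
and $G$.\qed

Now take adapted coordinates at $g=(x_0,W)$, centred at $x_0$. The planes
near $W$ are the graphs $z=Cw$. The sets
$U=\{|x^i|<\varepsilon,\ \|C\|<\varepsilon\}$ make a base of neighbourhoods
of $g$. Put
\[
    H_\lambda(x^i,\theta,\vartheta)=(\lambda x^i,\theta,\lambda\vartheta).
\]
For $s<m$ the map $H_0$ is not proper. However, $\Gr_sH_\lambda$ is defined
on $U$ for all $\lambda\in[0,1]$, and it takes $(x^i,C)$ to
$(\lambda x^i,\lambda C)$. So Lemma~\ref{homot} applies with $U'=U$. The map
$H_0$ is the projection $\pr$ to $\K^{0|s}$ followed by a section of this
projection. Therefore $\pr^*$ is an isomorphism on cohomology, and by
Lemma~\ref{weight} the cohomology of $\Omega^{\cdot|s}(U)$ is the line
spanned by $\pr^*Y$. Passing to the limit, we find that the cohomology of
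every stalk is one-dimensional and lies in degree zero.

It remains to see that the local generators agree. Let $g'\in U$, and let
$\Gamma:\K^{0|s}\to M$ be any proper map with tangent plane $g'$. Then
$\pr\circ\,\Gamma$ is an automorphism of $\K^{0|s}$. Every automorphism
preserves $Y$, since the factor $\theta^1\cdots\theta^s$ annihilates the
nonlinear terms and the two determinants cancel. So $\Gamma^*\pr^*Y=Y$. Thus
the class of $\pr^*Y$ at $g'$ is the unique class which every such $\Gamma^*$
takes to the class of $Y$. This description uses no coordinates on $M$ and is
preserved by proper maps. It gives a natural isomorphism of the cohomology
sheaf with $\K$, and (\ref{iso}) follows.

\noindent{\scshape End of the Proof of Theorem~\ref{poincare}.}

\bigskip
In the rest of this section $M$ is smooth. A {\it closed singular
$r|s$-manifold} in $M$ is a proper map $f:P^{r|s}\to M$, where $P_0$ is
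closed and oriented. Modulo the boundaries of compact oriented singular
$(r+1|s)$-manifolds they make the bordism group $\mathfrak B_{r|s}(M)$
of~\cite{VZ2}. We call $(P,f)$ {\it degenerate} if $P=Z\times P'$, where $Z$
is an ordinary closed oriented manifold of positive dimension, and $f$
factors through the projection to $P'$.

We have $\Gr_sP=P_0$. The sheaves $\Omega^{k|s}$ on it are modules over
$\cO_P$, so they are fine. Hence, for $\alpha\in\HH^{r|s}(M)$, the class
$f^*\alpha$ is represented by a global $r|s$-form on $P$, unique up to an
exact one. Exact forms have zero Berezin integral. For $r>0$ this is the
Stokes formula, and for $r=0$ it follows from the grading used in
Lemma~\ref{weight}. So the {\it period} $\int_Pf^*\alpha$ is well defined. If
$\alpha$ is the class of a global closed form, this is its usual integral.

\begin{theorem}\label{derham}
Let $r\ge0$ and $0\le s\le m$.

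{\upshape(a)} Periods give an isomorphism of $\HH^{r|s}(M)$ onto the space of
all homomorphisms $\mathfrak B_{r|s}(M)\to\R$ that vanish on degenerate
singular manifolds.

{\upshape(b)} A singular manifold $(P,f)$ has finite order in
$\mathfrak B_{r|s}(M)$ if and only if $\int_Pc\cdot f^*\alpha=0$ for all
$\alpha\in\HH^{\cdot|s}(M)$ and all monomials $c$, of complementary degree,
in the Pontryagin classes of $P_0$.
\end{theorem}

\Proof First we show that under (\ref{iso})
\begin{equation}\label{per}
    \int_P\beta=c_{r,s}\,\langle\beta,[P_0]\rangle,\qquad\beta\in\HH^{r|s}(P),
\end{equation}
with a universal constant $c_{r,s}\ne0$. We may assume that $P$ is connected.
Choose a positively oriented chart $\R^{r|s}\subset P$. By
Theorem~\ref{poincare} and fineness, compactly supported forms in this chart
compute $H^r_c(\R^r)=\R$, and this space maps isomorphically to $H^r(P_0)$.
The Berezin integral is a linear functional on $H^r_c(\R^r)$ that does not
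depend on $P$. It is nonzero on
$\varphi(x)\,\theta^1\cdots\theta^s\Ber\xd$, where $\varphi$ is a bump
function. This is a form~\cite[Example~1.1]{cartan}, and it is closed, since
by Theorem~\ref{formal} there are no $(r+1|s)$-forms on $\R^{r|s}$. This
proves (\ref{per}).

Next, $(P,f)\mapsto(P_0,\Gr_sf)$ is an isomorphism of $\mathfrak B_{r|s}(M)$
onto the oriented bordism group $MSO_r(\Gr_sM)$; cf.~\cite{VZ2,git}. We
recall the reason. By Batchelor's theorem~\cite{Bat} we may identify $M$ with
$\Pi E$. A map $\gamma:P_0\to\Gr_sM$ then gives a proper map
$\Pi\gamma^*S\to\Pi E$. This construction respects bordisms and is a right
inverse. Conversely, let $f:\Pi F\to\Pi E$ be proper, and let
$\delta_\lambda$ denote the fibrewise dilation. The proper maps
$\delta_\lambda^{-1}\circ f\circ\delta_\lambda$ extend smoothly to
$\lambda=0$. The limit is a fibrewise monomorphism $F\to E$, which identifies
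$F$ with $\gamma^*S$ for $\gamma=\Gr_sf$. So the right inverse is onto.

By Thom's theorem (see~\cite{CF}), $MSO_*(\Gr_sM)\otimes\mathbb Q$ is a free
module over $MSO_*\otimes\mathbb Q$, and the fundamental class identifies its
quotient by the degenerate elements with $H_*(\Gr_sM;\mathbb Q)$. Its
elements are distinguished by their Pontryagin numbers. Together with
(\ref{iso}) and (\ref{per}) these facts give (a) and~(b).\qed

The isomorphism (\ref{iso}) makes $\HH^{\cdot|s}(M)$ a ring for each $s$. For
$s=0$ and $s=m$ it is $H^*(M_0)$. The other values of $s$ give more.

\begin{example}
Let $s=2$ and $k=\lfloor m/2\rfloor$. Let $p\in\HH^{4|2}(M)$ correspond to
$p_1(S)$. This class is preserved by proper maps. The real cohomology of
$\Gr_2(\R^m)$ is $\R[p]/(p^k)$. The bundle $\pi^*E/S$ has rank less than
$2k$, so its $k$th Pontryagin class is zero. By the Leray--Hirsch theorem,
\[
   \HH^{\cdot|2}(M)=H^*(M_0)[p]\big/
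      \bigl(p^k-p_1(E)\,p^{k-1}+\dots+(-1)^kp_k(E)\bigr).
\]
So all real Pontryagin classes of $E$ can be read off from the relation
satisfied by $p$. For instance, there is a bundle $E$ of rank $5$ over $S^8$
with $p_2(E)\ne0$, because $BSO(5)$ is rationally
$K(\mathbb Q,4)\times K(\mathbb Q,8)$. The generator of $\HH^{4|2}$ has
nonzero square for $\Pi E$, and zero square for $S^8\times\R^{0|5}$.
\end{example}

\begin{example}\label{global}
Let $M=\R^{0|4}$, and let $P^{4|2}=\Pi S$ over the orientable manifold
$\Gr_2(\R^4)$, with its natural map to $M$. The class $p$ has a nonzero period
on $P$. But every global closed $4|2$-form on $M$ is exact, by
Lemma~\ref{weight}(a), and so has zero integral over $P$. Thus
Theorem~\ref{derham} is false for the cohomology of global forms. That
cohomology, which we do not compute here, is only the row $q=0$ in the second
term of the spectral sequence
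\begin{equation}\label{ss}
    E_1^{r,q}=H^q(\Gr_sM,\Omega^{r|s})\ \Longrightarrow\ \HH^{r+q|s}(M).
\end{equation}
\end{example}

\section{Holomorphic forms.}

Now let $M$ be a complex supermanifold. We shall find the sheaves
$\Omega^{r|s}$ and the whole first term of (\ref{ss}).

The underlying manifold of $\Pi TM$ is the total space of $E$. Let $\hO$ be
the structure sheaf of $\Pi TM$, that is, the sheaf on $E$ of holomorphic
functions of $x^A$ and $y^A=dx^A$. Consider the square of natural maps
\begin{equation}\label{square}
\begin{CD}
   S @>{\mu}>> E\\
   @V{\nu}VV @VV{\kappa}V\\
   \Gr_sM @>{\pi}>> M_0 .
\end{CD}
\end{equation}
The maps $\mu$ and $\pi$ are topologically proper, so $\mu_!=\mu_*$ and
$\pi_!=\pi_*$. Below, inverse images and restrictions are those of sheaves of
vector spaces. For example, a section of $\hO|_W$ is a germ of a function on
$\Pi TM$ along $W$.

\begin{definition}
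The sheaf of {\it pseudoforms} of picture number $s$ is the sheaf
$\cP_s=R^s\nu_!(\mu^{-1}\hO)$ on $\Gr_sM$. Its stalk at $(x_0,W)$ is
$H^s_c(W,\hO|_W)$.
\end{definition}

This definition involves no coordinates. The next lemma justifies the name.

\begin{lemma}\label{stalk}
We have $R^i\nu_!(\mu^{-1}\hO)=0$ for $i\ne s$. In adapted coordinates the
stalk of $\cP_s$ consists of the series {\upshape(\ref{series})}, with no
restriction on the degree, that converge as power series in $x-x_0$, $z$ and
the $1/w^\alpha$. Operators polynomial in $y$ act on it as in \S1.
\end{lemma}

\Proof The odd variables contribute only a finite-dimensional tensor factor,
and we omit them. Put $\zeta=(x-x_0,z)$, so that $W=\{\zeta=0\}$. Embed $W$ in
$(\mathbb P^1)^s$ by the coordinates $w$, and call the embedding $j$. Take
the sheaf of functions of $(\zeta,w)$ with poles of finite order along the
divisors $w^\alpha=\infty$, and let $\mathcal M$ be its restriction to
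$\zeta=0$. For $J\subset\{1,\dots,s\}$ put
$Z_J=\{w^\alpha=\infty\text{ for }\alpha\in J\}$. There is an exact sequence
\[
   0\to j_!(\hO|_W)\to\mathcal M\to\bigoplus_{|J|=1}\mathcal M|_{Z_J}
     \to\dots\to\bigoplus_{|J|=s}\mathcal M|_{Z_J}\to0 .
\]
Non-negative line bundles on a product of projective lines have no higher
cohomology, and their sections are polynomials. The same is true with
holomorphic parameters. Apply this to the projection along the $w^\alpha$
with $\alpha\notin J$, and pass to the limit over the order of the poles. We
find that $\mathcal M|_{Z_J}$ has no higher cohomology. Its sections are
those elements of $A=\C\{\zeta,1/w\}[w]$ that have no negative powers of
$w^\alpha$ for $\alpha\notin J$. (Braces denote convergent series.)

Write $A=\bigoplus_KA^K$, where $A^K$ consists of the series in whose
monomials the exponent of $w^\alpha$ is negative exactly for $\alpha\in K$.
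The complex of sections is the direct sum over $K$ of the complexes
$\bigoplus_{J\supset K}A^K$. Such a complex is the augmented cochain complex
of a simplex, and is exact, unless $K=\{1,\dots,s\}$. For this $K$ it is
$A^K$ placed in degree $s$. Polynomial operators act on the whole resolution,
which gives the last assertion.\qed

The vector fields $Q$ and $\cE=y^A\partial/\partial y^A$ are defined globally
on $\Pi TM$, so they act on $\cP_s$. Put
\[
    \cP_s^r=\ker(\cE-r+s)\subset\cP_s .
\]
Its stalks consist of the convergent pseudoforms of degree $r$. Division of
the coefficients by nonzero integers preserves convergence. Hence $\cP_s$ is
the direct sum of $\cP_s^r$ and of the image of $\cE-r+s$, and this operator
is invertible on the second summand.

\begin{theorem}\label{local}
For all $r\in\Z$ and $0\le s\le m$ there is a canonical isomorphism of sheaves
$\cR:\cP_s^r\to\Omega^{r|s}$, and $\cR Q=d\cR$. In particular, the germs of
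holomorphic $r|s$-forms are exactly the convergent series
{\upshape(\ref{series})}.
\end{theorem}

\Proof Let first $r\ge0$. Put $T=T^{r|s}M$ and consider the maps
\[
   \pr:T\times\C^{s|r}\to T,\qquad
   \ev:T\times\C^{s|r}\to\Pi TM,\quad y^A=\tau^F\xd_F{}^A .
\]
The proof of Lemma~\ref{stalk}, with $T$ as the space of parameters,
describes $R^s\pr_!\cO_{T\times\C^{s|r}}$ as the sheaf of convergent series in
negative powers of $t$ with coefficients in $\cO_T[\sigma]$. So
$\int D\tau$ is a morphism from this sheaf to $\cO_T$. The underlying manifold
of $T\times\C^{s|r}$ is $\rho^*S$, and on it $\ev$ is the composition
$\rho^*S\to S\to E$. By base change we obtain
\[
   \rho^{-1}\cP_s=R^s\pr_!(\ev^{-1}\hO)\xrightarrow{\ \ev^*\ }
   R^s\pr_!\cO_{T\times\C^{s|r}}\xrightarrow{\ \int D\tau\ }\cO_T .
\]
Thus a section $\omega$ of $\cP^r_s$ over $U$ gives a function $\cR\omega$
over $U$, independently of coordinates.

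The chain rule for $\ev^*$ is an identity between morphisms of sheaves, so it
remains true after applying $R^s\pr_!$. At $\xd=\xo$ the morphism $\ev^*$ is
the substitution $\eta=z=0$, $w=t$. Therefore the Taylor series of
$\cR\omega$ at $\xo$ is the formal transform (\ref{BS}). The fibres of $\rho$
are connected. So, by Theorem~\ref{formal} and the identity theorem,
$\cR\omega$ satisfies (\ref{fund}) and (\ref{inf}). The complex group
$\GL(r|s)$ is connected, so $\cR\omega$ is a form. In the same way
(\ref{inter}) gives $\cR Q=d\cR$.

By Theorem~\ref{formal} the map $\cR$ is injective on stalks. Let $L$ be a
germ of a form. Its Taylor series is $\cR\omega$ for a formal pseudoform
$\omega$. By Cauchy's inequalities, the derivatives of $L$ of order $k$ at
$\xo$ are bounded by $C^{k+1}k!$. This holds for each coefficient of the
expansion in the odd coordinates, uniformly on a fixed neighbourhood of
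$x_0$. By the last assertion of Theorem~\ref{formal},
\[
    |c_{I,a,b}|\le C^{|I|+|b|+1}\,\frac{(|I|+|b|)!}{b!}\le C_1^{|b|+1},
\]
since $|I|\le n$ and $|b|!/b!\le(m-s)^{|b|}$. So $\omega$ converges. The forms
$L$ and $\cR\omega$ have the same Taylor series, and hence the same germ.

For $r<0$ take $N\ge-r$ and send $\omega$ to $\cR(du^N\cdots du^1\,\omega)$.
We have proved that $\cR$ is an isomorphism in degree $r+N$ on $M\times\C^N$.
It commutes with translations and dilations of the $u^i$. So the germs of
$\Omega_N^{r+N|s}$ correspond to the series that do not depend on $u$ and are
divisible by all the $du^i$, as required. By (\ref{inter}) the resulting map
does not depend on $N$ and commutes with the differentials.\qed

\begin{example}
The expression $\delta(d\theta^1+d\theta^2)$ can be expanded as
$\sum_k(d\theta^2)^k\delta^{(k)}(d\theta^1)/k!$, and also with the two
variables interchanged. The two series have no term in common. This is the
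familiar difficulty with changes of coordinates in intermediate pictures. By
Theorem~\ref{local} they are the germs of one form,
$1/(\dot\theta^1+\dot\theta^2)$, at two different points of
$\Gr_1\C^{0|2}=\mathbb P^1$.
\end{example}

For $s=0$ the theorem says that $\Omega^{k|0}$ is the sheaf of differential
$k$-forms. For $s=m$, multiplication of series is a pairing
\begin{equation}\label{pair}
    \Omega^{n-k|0}\times\Omega^{k|m}\to\Omega^{n|m}=\Ber M .
\end{equation}
It is perfect, since the monomials make dual bases up to sign. So
$\Omega^{k|m}$ is the sheaf of integral forms of degree $k$.

Adjacent pictures are related in a canonical way. The next statement is an
invariant counterpart of the ``large Hilbert space'' and of the picture
lowering operator; cf.~\cite{Bel,CGN}.

\begin{proposition}
Let $1\le s\le m$. On the bundle of flags $W'\subset W$ of dimensions $s-1$
and $s$ in $E$ there is a canonical exact sequence of complexes
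\[
   0\to\Omega^{\cdot-1|s-1}\to\mathcal L^{\cdot}\to\Omega^{\cdot|s}\to0,
\]
in which the outer terms denote inverse images and $\mathcal L^{\cdot}$ is
exact.
\end{proposition}

\Proof Let $S'\subset S$ be the tautological bundles. Let $\mathcal L$ be
defined like $\cP_s$, with $S\setminus S'$ in place of $S$. By
Lemma~\ref{stalk}, the long exact sequence with compact supports reduces to
$0\to\cP_{s-1}\to\mathcal L\to\cP_s\to0$. Put $\Delta=\cE-r+s$ and
$\mathcal L^r=\ker\Delta^2$. On the outer terms $\ker\Delta^2=\ker\Delta$.
If $l$ lifts a germ of $\cP_s^r$, then $\Delta l=l_0+\Delta l_1$ with
$l_0\in\cP_{s-1}^{r-1}$ and $l_1\in\cP_{s-1}$, and $l-l_1$ is a lift lying in
$\mathcal L^r$. This gives the sequence. Now choose adapted coordinates in
which $W'$ is given in $W$ by $w^s=0$. The function $\theta^s/w^s$ is
holomorphic near $W\setminus W'$, and $Q(\theta^s/w^s)=1$. Multiplication by
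it is a contracting homotopy of the stalk of $\mathcal L^{\cdot}$.\qed

We come to the global structure. Let $\Lambda(a,b)$ be the set of partitions
with at most $a$ rows and at most $b$ columns.

\begin{theorem}\label{decomp}
Let $M^{n|m}$ be any complex supermanifold, $0<s<m$ and $r\in\Z$. In the
derived category of sheaves on $M_0$ there is a canonical isomorphism
\begin{multline}\label{dec}
  R\pi_*\Omega^{r|s}\cong
  \bigoplus_{\lambda\in\Lambda(s-1,\,m-s)}
       \Omega^{r+m-s|m}[\,s-m-2|\lambda|\,]\\
  \oplus\bigoplus_{\lambda\in\Lambda(s,\,m-s-1)}
       \Omega^{r-s|0}[-s-2|\lambda|\,],
\end{multline}
and it commutes with $d$. In particular $\pi_*\Omega^{r|s}=0$.
\end{theorem}

\noindent{\scshape Proof of Theorem~\ref{decomp}.} By Theorem~\ref{local} the
problem reduces to the topology of the map $\mu$. Let $\C_{M_0}$ denote the
constant sheaf on the zero section of $E$, extended by zero.

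\begin{lemma}\label{top}
There is a canonical isomorphism
\[
   \bigoplus_{\lambda\in\Lambda(s-1,\,m-s)}\!\!\C_E[-2|\lambda|\,]\ \oplus
   \bigoplus_{\lambda\in\Lambda(s,\,m-s-1)}\!\!\C_{M_0}[-2s-2|\lambda|\,]
   \ \longrightarrow\ R\mu_*\C_S .
\]
\end{lemma}

\Proof Let $\chi_\lambda\in H^{2|\lambda|}(\Gr_sM)$ be the Schur polynomial
in the Chern roots of $S^*$. The class $\nu^*\chi_\lambda$ is a morphism
$\C_E[-2|\lambda|]\to R\mu_*\C_S$. The preimage under $\mu$ of the zero
section of $E$ is the zero section of $S$. So the product of
$\nu^*\chi_\lambda$ with the Thom class of $S$ is a morphism
$\C_{M_0}[-2s-2|\lambda|]\to R\mu_*\C_S$. We check on stalks that the sum of
these morphisms is an isomorphism.

The fibre of $\mu$ over a nonzero vector is $\Gr_{s-1}(\C^{m-1})$. On it $S$
is an extension of the tautological bundle by a trivial line. So the
$\chi_\lambda$ with $\lambda\in\Lambda(s-1,m-s)$ restrict to the Schubert
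basis of its cohomology. The fibre over a zero vector is $\Gr_s(\C^m)$, whose
Schubert basis is indexed by $\Lambda(s,m-s)$. The first sum supplies the
partitions with fewer than $s$ rows. The Thom class restricts to $c_s(S)$,
and multiplication by $c_s(S)$ adds, up to sign, a column of height $s$ to a
partition. So the second sum supplies the partitions with exactly $s$
rows.\qed

By Lemma~\ref{stalk}, the square (\ref{square}) and the projection formula,
\[
   R\pi_*\cP_s[-s]=R\pi_!R\nu_!(\mu^{-1}\hO)
        =R\kappa_!(\hO\otimes_{\C}R\mu_*\C_S).
\]
The same lemma in the two extreme pictures gives $R\kappa_!\hO=\cP_m[-m]$ and
$R\kappa_!(\hO\otimes\C_{M_0})=\cP_0$. So Lemma~\ref{top} yields
\begin{equation}\label{decP}
   R\pi_*\cP_s\cong\bigoplus_\lambda\cP_m[\,s-m-2|\lambda|\,]\ \oplus\
        \bigoplus_\lambda\cP_0[-s-2|\lambda|\,].
\end{equation}
Every step is functorial in $\hO$ as a sheaf of vector spaces. Hence
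(\ref{decP}) commutes with $Q$ and with $\Delta=\cE-r+s$.

Each side of (\ref{decP}) is a direct sum of an object on which $\Delta$ is
zero and an object on which $\Delta$ is invertible. A morphism commuting with
$\Delta$ has no components between summands of different types. So
(\ref{decP}) restricts to an isomorphism of the summands on which $\Delta=0$.
In $\cP_s$, $\cP_m$ and $\cP_0$ these are $\cP_s^r$, $\cP_m^{r+m-s}$ and
$\cP_0^{r-s}$. Theorem~\ref{local} now gives (\ref{dec}). All its summands
lie in positive degrees, so $\pi_*\Omega^{r|s}=0$.

\noindent{\scshape End of the Proof of Theorem~\ref{decomp}.}

\bigskip
The last assertion shows that in an intermediate picture no nonzero
holomorphic form is defined for all odd planes at once, even over a small
open set of $M_0$. All the information lies in the higher cohomology, which
we can now write down:
\begin{multline}\label{hodge}
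  H^q(\Gr_sM,\Omega^{r|s})\cong
  \bigoplus_{\lambda\in\Lambda(s-1,\,m-s)}
        H^{q-m+s-2|\lambda|}(M_0,\Omega^{r+m-s|m})\\
  \oplus\bigoplus_{\lambda\in\Lambda(s,\,m-s-1)}
        H^{q-s-2|\lambda|}(M_0,\Omega^{r-s|0}).
\end{multline}

\begin{theorem}\label{serre}
Let $M^{n|m}$ be a compact complex supermanifold. For all $r,q\in\Z$ and
$0\le s\le m$ the space $H^q(\Gr_sM,\Omega^{r|s})$ is finite-dimensional, and
\[
   H^q(\Gr_sM,\Omega^{r|s})^*\cong
   H^{\,n+2s(m-s)-q}\bigl(\Gr_{m-s}M,\Omega^{n-r|m-s}\bigr).
\]
\end{theorem}

\Proof For a locally free $\cO_M$-module $\mathcal F$ of finite rank the
spaces $H^i(\mathcal F)$ and $H^{n-i}(\Ber M\otimes\mathcal F^*)$ are
finite-dimensional and dual to each other. This is Serre duality on
supermanifolds; see~\cite{VMP}. By (\ref{pair}) it gives
\begin{equation}\label{old}
    H^i(M_0,\Omega^{k|0})^*\cong H^{n-i}(M_0,\Omega^{n-k|m}),
\end{equation}
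which is the theorem for $s=0$ and $s=m$.

Let $0<s<m$. Finiteness follows from (\ref{hodge}). Put $q'=n+2s(m-s)-q$, and
write (\ref{hodge}) also for $q'$ and the degree $n-r\,|\,m-s$. Let $\lambda'$
be the transpose of the complement of $\lambda$ in its rectangle. If
$\lambda\in\Lambda(s,m-s-1)$, then $\lambda'\in\Lambda(m-s-1,s)$, and the
corresponding summands of the two decompositions are
\[
   H^{q-s-2|\lambda|}(M_0,\Omega^{r-s|0})\quad\text{and}\quad
   H^{q'-s-2|\lambda'|}(M_0,\Omega^{n-r+s|m}).
\]
Their cohomological degrees add up to $q+q'-2s-2s(m-s-1)=n$. If
$\lambda\in\Lambda(s-1,m-s)$, then $\lambda'\in\Lambda(m-s,s-1)$, and the
summands are
\[
   H^{q-m+s-2|\lambda|}(M_0,\Omega^{r+m-s|m})\quad\text{and}\quad
   H^{q'-m+s-2|\lambda'|}(M_0,\Omega^{n-r-m+s|0}).
\]
The degrees again add up to $n$. In both cases the summands are dual by
(\ref{old}).\qed

We conclude with the r\^ole of the forms of negative degree found
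in~\cite{dual}.

\begin{example}\label{point}
Let $M=\C^{0|m}$ and $0<s<m$. The complexes $\Omega^{\cdot|0}$ and
$\Omega^{\cdot|m}$ have cohomology $\C$ in degree zero. So by
Theorem~\ref{decomp} the term $E_2^{r,q}$ of (\ref{ss}) has a basis with one
element in each of the following positions:
\[
\begin{array}{lll}
   r=s-m, & q=m-s+2|\lambda|, & \lambda\in\Lambda(s-1,m-s);\\[2pt]
   r=s,   & q=s+2|\lambda|,   & \lambda\in\Lambda(s,m-s-1).
\end{array}
\]
All total degrees are even, so $E_2=E_\infty$. The space $\HH^{\cdot|s}(M)$
has dimension $\binom ms$. The classes that can be represented by cocycles
made of forms of non-negative degree come from the second line, and make a
subspace of dimension $\binom{m-1}s$. The remaining fraction $s/m$ of the
cohomology, including the unit in $\HH^{0|s}$, requires forms of the negative
degree $s-m$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BS} M.~A.~Baranov, A.~S.~Schwarz. Cohomology of supermanifolds.
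{\it Funct. Anal. Appl.} {\bf 18} (1984), 236--238.

\bibitem{Bat} M.~Batchelor. The structure of supermanifolds.
{\it Trans. Amer. Math. Soc.} {\bf 253} (1979), 329--338.

\bibitem{Bel} A.~Belopolsky. Picture changing operators in supergeometry and
superstring theory. arXiv:hep-th/9706033.

\bibitem{BL} J.~N.~Bernstein, D.~A.~Leites. Integral forms and the Stokes
formula on supermanifolds. {\it Funct. Anal. Appl.} {\bf 11} (1977), 45--47.

\bibitem{CDGM} R.~Catenacci, M.~Debernardi, P.~A.~Grassi, D.~Matessi.
\v Cech and de Rham cohomology of integral forms. arXiv:1003.2506.

\bibitem{CGN} R.~Catenacci, P.~A.~Grassi, S.~Noja. Superstring field theory,
superforms and supergeometry. arXiv:1807.09563.

\bibitem{CF} P.~E.~Conner, E.~E.~Floyd. {\it Differentiable Periodic Maps.}
Springer, 1964.

\bibitem{Cre} C.~A.~Cremonini. The geometry of picture changing operators.
arXiv:2305.02828.

\bibitem{DS} A.~D'Agnolo, P.~Schapira. Radon--Penrose transform for
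$\mathcal D$-modules. {\it J. Funct. Anal.} {\bf 139} (1996), 349--382.

\bibitem{EPW} M.~G.~Eastwood, R.~Penrose, R.~O.~Wells. Cohomology and massless
fields. {\it Comm. Math. Phys.} {\bf 78} (1981), 305--351.

\bibitem{ES} M.~Ekanayaka, E.~Shemyakova. Berezinian expansion and super
exterior powers. arXiv:2506.16549.

\bibitem{KS} M.~Kashiwara, P.~Schapira. {\it Sheaves on Manifolds.}
Springer, 1990.

\bibitem{Noja} S.~Noja. On the geometry of forms on supermanifolds.
arXiv:2111.12841.

\bibitem{VMP} A.~A.~Voronov, Yu.~I.~Manin, I.~B.~Penkov. Elements of
supergeometry. {\it J. Soviet Math.} {\bf 51} (1990), 2069--2083.

\bibitem{git} Th.~Voronov. {\it Geometric Integration Theory on
Supermanifolds.} Sov. Sci. Rev. C Math. Phys. {\bf 9}, Harwood, 1992.

\bibitem{dual} Th.~Voronov. Supermanifold forms and integration. A dual
theory. arXiv:dg-ga/9603009.

\bibitem{cartan} Th.~Voronov. Dual forms on supermanifolds and Cartan
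calculus. {\it Comm. Math. Phys.} {\bf 228} (2002), 1--16;
arXiv:math/9912192.

\bibitem{VZ1} Th.~Voronov, A.~V.~Zorich. Complex of forms on a supermanifold.
{\it Funct. Anal. Appl.} {\bf 20} (1986), 132--133.

\bibitem{VZ2} Th.~Voronov, A.~V.~Zorich. Bordism theory and homotopy
properties of supermanifolds. {\it Funct. Anal. Appl.} {\bf 21} (1987),
237--238.

\bibitem{VZ3} Th.~Voronov, A.~V.~Zorich. Cohomology of supermanifolds, and
integral geometry. {\it Soviet Math. Dokl.} {\bf 37} (1988), 96--101.

\bibitem{Wit} E.~Witten. Notes on supermanifolds and integration.
arXiv:1209.2199.

\end{thebibliography}

\end{document}
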